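\documentclass[10pt]{amsart}
\usepackage{amssymb}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Qu{\mathbb H}
\def\La{\varLambda}
\def\Ga{\varGamma}
\def\wh#1{\widehat{#1}}
\def\End{\operatorname{End}}
\def\Tr{\operatorname{Tr}}
\def\Nm{\operatorname{Nm}}
\def\Pf{\operatorname{Pf}}
\def\im{\operatorname{im}}
\def\diag{\operatorname{diag}}
\def\ind{\operatorname{ind}}
\def\mat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\def\sect#1{\par\vspace{0.8cm}\noindent{\large\bf #1}\nopagebreak\par\vspace{0.2cm}}
\def\no#1{\par\medskip\noindent{\bf #1.}\ }
\def\pr{\par\smallskip\noindent{\sc Proof. }}

\title{On the existence of mirrors of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\sect{0. Introduction.}

\no{0.1} We give a necessary and sufficient condition for the existence of a mirror in the theory of Golyshev, Lunts and Orlov \cite{GLO}. The objects of that theory are the {\it weak pairs} $(A,\omega)$, where $A$ is a complex torus of dimension $n$ and $\omega=\varphi_1+i\varphi_2\in NS_A(\C)$ has nondegenerate imaginary part. The pair is {\it algebraic} if $\varphi_2$ or $-\varphi_2$ lies in the ample cone; such classes $\omega$ form the set $C_A$.

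The lattice $\La=\La_A=H_1(A\times\wh A,\Z)$ has a hyperbolic symmetric form $Q$. The space $\La_\R$ has two commuting orthogonal complex structures: $J=J_{A\times\wh A}$, and $I=I_\omega$, which is recalled in 1.1. A {\it mirror} of $(A,\omega)$ is a pair $(B,\omega_B)$ with an isometry $\La_A\to\La_B$ which carries $J$ to $I_{\omega_B}$ and $I$ to $J_{B\times\wh B}$.

\no{0.2} The existence theorem \cite[10.4.1]{GLO} provides a mirror for every {\it well-becoming} pair, that is, for every pair given by the {\bf G}--construction. For an algebraic pair this condition says that $H_1(A,\Z)$ is a direct sum of two $\omega$-isotropic sublattices, and the mirror is then a $T$-dual in the sense of \cite{SYZ}. The same paper has an example without a mirror \cite[9.5.1]{GLO} and a partial converse: if the algebraic pairs $(A,t\omega)$ have mirrors for {\it all} $t\in\R^*$, then $(A,\omega)$ is well-becoming \cite[10.5]{GLO}.

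Two questions remain. When does a single pair have a mirror? Does every mirror come from $T$-duality, once isogenies and Fourier--Mukai transforms are allowed? We answer both.

\no{0.3} Consider the complex torus $X=(\La_\R/\La,I)$ and the ring $R=\End(X)$. Taking adjoints with respect to $Q$ is an involution $*$ of $R$. Let $\delta$ be the discriminant of the form $\Tr_\La(xy)$ on the quotient of $R$ by the kernel of this form. The Hodge projector $\pi=(1-iJ)/2$ of $A\times\wh A$ belongs to $R\otimes\C$. Let $Z$ be its conjugacy class under the identity component of the group $\{g\in R\otimes\C\mid gg^*=1\}$. Our main result is a local-global principle.

\no{Theorem (3.2, 4.2)} {\it A weak pair $(A,\omega)$ has a mirror if and only if

1) the variety $Z$ is defined over $\Q$,

2) it has a point in $R\otimes\R$,

3) it has a point in $R\otimes\Z_p$ for each prime $p$ dividing $2\delta$.

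\noindent For an algebraic pair, 2) follows from 1).}

\no{0.4} For algebraic pairs we obtain the following more precise statements.

\smallskip\noindent 1. The criterion is a finite test (4.4). Suppose for simplicity that $X$ has no simple factor of Albert type III. Then a mirror exists exactly when $\Tr(Jz)=0$ for all central $z\in R$, and there is $a\in R$ with $a+a^*=1$ whose reduced characteristic polynomials are powers of $t^2-t$ modulo the primes dividing $2\delta$. A factor of type III adds a condition on a Pfaffian.

\smallskip\noindent 2. Consider all pairs $L,L'\subset\La$ of transversal maximal isotropic sublattices with $I$-invariant real spans. A mirror exists exactly when such pairs exist and the indices $[\La:L\oplus L']$ have no common prime divisor (4.5).

\smallskip\noindent 3. Every $\omega\in C_A$ with coordinates in an imaginary quadratic field has a mirror. Thus for every abelian variety the classes with a mirror are dense in $C_A$ (5.1).

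\smallskip\noindent 4. Some power of $(A,\omega)$ has a mirror if and only if the fourth power has one, and this is decided by two linear conditions (5.2). The exponent $4$ is optimal (5.3).

\smallskip\noindent 5. Call two pairs {\it commensurable} if there is an isometry of their spaces $\La_\Q$ which respects both $J$ and $I$. This relation includes isogenies, Fourier--Mukai transforms and rational shifts of the $B$-field $\varphi_1$. In dimension $n\le3$ every pair with a mirror is commensurable with a well-becoming one. In each dimension $n\ge4$ this is false (6.2). In particular, there are mirror symmetric simple abelian fourfolds which are not connected by any chain of $T$-dualities and commensurabilities.

\no{0.5} Let us indicate the related work. The translation of the problem into one about invariant decompositions of $\La$ is \cite[9.4.6]{GLO}. Lunts returns to the subject in \cite{Lu}, where Remark 5.17 recalls the known results on existence. Mirrors of abelian varieties of CM type are studied by Chen \cite{Ch}, and Kidambi, Okada and Watari \cite{KOW} find $T$-dual mirrors for the rational theories on four-dimensional real tori. Fan and Lai \cite{FL} decide which abelian surfaces have a mirror in the lattice-polarized sense, which concerns families and does not involve an individual $\omega$.

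The torus $X$ with the form $Q$ is an analytic version of the symplectic abelian varieties of Polishchuk \cite{Po}. The sublattices in statement 2 correspond to the linear, possibly coisotropic, A-branes of Kapustin and Orlov \cite{KO}. Idempotents with $e+e^*=1$ are the standard way to express that an involution is hyperbolic \cite{BST}, and reduction modulo the radical is standard in this context \cite{QSS}. For rational points we use a theorem of Harder. Our approximation statement 2.3 belongs to the theory of integral points on homogeneous spaces (see \cite{CX}); we give a direct proof which applies to any order. Statement 4 is modelled on Zarhin's trick \cite{Za}.

\no{0.6} Section 1 recalls what we need from \cite{GLO}. Section 2 contains the arithmetic of idempotents in an algebra with involution. The main theorem is proved in section 3 and made explicit for algebraic pairs in section 4. Section 5 treats quadratic classes and powers, and section 6 treats $T$-duality.

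\sect{1. Some preliminaries on pairs and their mirrors.}

\no{1.1} A field $k$ as a subscript denotes $\otimes k$, and $R_p=R\otimes\Z_p$. Put $\Ga=H_1(A,\Z)$, so that $\La=\Ga\oplus\Ga^*$ and $Q((a,b),(c,d))=b(c)+d(a)$. Regarding $\varphi_1,\varphi_2$ as maps $\Ga_\R\to\Ga^*_\R$, one has
\begin{equation}\label{I}
I_\omega=\begin{pmatrix}\varphi_2^{-1}\varphi_1&-\varphi_2^{-1}\\
\varphi_2+\varphi_1\varphi_2^{-1}\varphi_1&-\varphi_1\varphi_2^{-1}\end{pmatrix}\in\End(A\times\wh A)\otimes\R .
\end{equation}
Let $H_J$ and $H_I$ be the smallest $\Q$-subalgebras of $\End(\La_\Q)$ whose real spans contain $J$ and $I$ respectively. They are stable under $*$. Their centralizers are $\End(A\times\wh A)\otimes\Q$ and $R_\Q$. By (\ref{I}) the algebras $H_I$ and $H_J$ commute. Hence $H_J\subset R_\Q$ and $J\in R_\R$.

\no{1.2} Let $A$ be any complex torus and let $I\in\End(A\times\wh A)\otimes\R$ be orthogonal with $I^2=-1$. We use two facts \cite[9.4.1, 9.4.2]{GLO}.

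a) $I=I_\omega$ for some weak pair $(A,\omega)$ if and only if $I(\Ga^*_\R)\cap\Ga_\R^*=0$.

b) $I=I_\omega$ for some algebraic pair $(A,\omega)$ if and only if the quadratic form $Q(IJx,x)$ is definite.

\no{1.3 Definition} {\it A {\sf splitting} in a ring with involution is an element $e$ with $e^2=e$ and $e+e^*=1$.}

\smallskip
An idempotent $e$ is a splitting if and only if $e^*e=0$ and $(1-e)^*(1-e)=0$. For an operator on $\La_k$ this says that its image and its kernel are isotropic. In particular $\pi$ is a splitting in $R_\C$.

\no{1.4 Lemma} {\it A weak pair has a mirror if and only if there is a splitting $e\in R$ such that
\begin{equation}\label{T}
J(\ker e)\cap\ker e=0\quad\text{in }\La_\R .
\end{equation}
If the pair is algebraic, then (\ref{T}) holds for all splittings in $R_\R$, and every mirror is algebraic.}

\pr Given a mirror $B$, let $e$ be the projector onto $\Ga_B$ along $\Ga_B^*$. It commutes with $I$, and (\ref{T}) is 1.2 a) for $B$. Conversely, given $e$, put $B=(e\La_\R/e\La,I)$. The form $Q$ identifies $X$ with $B\times\wh B$ \cite[9.4.5]{GLO}. Since $J\in R_\R$, we have $J=I_{\omega_B}$ by 1.2 a).

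If $x$ and $Jx$ lie in $\ker e$, then so does $IJx$, whence $Q(IJx,x)=0$. Thus the last assertions follow from 1.2 b). $\Box$

\sect{2. Splittings in an algebra with involution.}

\no{2.1} In this section $S\subset\End(\La_\Q)$ is any $*$-stable subalgebra, possibly not semisimple, and $R=S\cap\End(\La)$. We define $\delta$ as in 0.3. Let $G$ be the identity component of the algebraic group $\{g\in S\mid gg^*=1\}$. The splittings form a variety over $\Q$. By a {\it class} we mean a geometric $G$-orbit in this variety. All fields $k$ have characteristic zero.

For a splitting $e\in S_k$ put
$$N(e)=\{x\in eS_k(1-e)\mid x^*=-x\}.$$
Then $1+N(e)$ is a subgroup of $G(k)$, and the splittings with the same image as $e$ form the affine space $e+N(e)$.

Call splittings $e,f$ {\it adjacent} if $e+f-1$ is invertible. This is so if they have the same image or the same kernel, for then $(e+f-1)^2=1$. It is also so if they are congruent modulo the radical of $S$, or if they lie in $R_p$ and are congruent modulo $p$.

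\no{2.2 Lemma} {\it If $e,f\in S_k$ are adjacent splittings, then $f=geg^{-1}$, where $g=(1+y)(1+x)$ with $y\in N(1-e)$ and $x\in N(e)$.}

\pr Put $u=e+f-1$. Then $ue=fe=fu$ and $uf=ef=eu$. Hence $u^2$ commutes with $e$ and $f$, and $efe=u^2e$, $fef=u^2f$. The element $f'=u^{-2}fe$ satisfies
$$f'f=f,\qquad ff'=f',\qquad f'e=f',\qquad ef'=e.$$
So it is the projector onto $\im f$ along $\ker e$, and is a splitting. We have $y=f'-e\in N(1-e)$ and $(1+y)e(1-y)=f'$. Therefore the splitting $f''=(1-y)f(1+y)$ has the same image as $e$. Then $x=e-f''\in N(e)$ and $(1+x)e(1-x)=f''$. $\Box$

\smallskip
Thus every class is open. The classes are therefore the geometric connected components of the variety of splittings, and they are irreducible. A class containing a rational point is defined over $\Q$.

\no{2.3 Proposition} {\it Let $Z$ be a class containing a rational point. Let $e_p\in Z(\Q_p)$ be given for all $p$, with $e_p\in R_p$ for almost all $p$. Then the points $e\in Z(\Q)$ such that $e-e_p\in R_p$ for all $p$ are Zariski dense in $Z$.}

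\pr Fix $e_0\in Z(\Q)$. For $w=(y,x)$ in the vector space $W=N(1-e_0)\times N(e_0)$ put $g(w)=(1+y)(1+x)$. The map
$$\Phi:W\times W\to Z,\qquad \Phi(w,w')=g(w)g(w')\,e_0\,g(w')^{-1}g(w)^{-1}$$
is polynomial with rational coefficients.

We claim that $\Phi$ is surjective on $k$-points for every $k$. Let $f\in Z(k)$. Since $Z$ is irreducible, some geometric point of $Z$ is adjacent to both $e_0$ and $f$. By 2.2 the open set of those $w$ for which $g(w)e_0g(w)^{-1}$ is adjacent to $f$ is nonempty. So it has a $k$-point $w$. Then $g(w)^{-1}fg(w)$ is adjacent to $e_0$, and 2.2 gives $w'$.

Identify $W\times W$ with $\Q^r$. Choose a finite set $\Sigma$ of primes outside which $\Phi(\Z_p^r)\subset R_p$ and $e_p\in R_p$. For $p\in\Sigma$ write $e_p=\Phi(v_p)$. If $v\in\Q^r$ is integral outside $\Sigma$ and close enough to $v_p$ for $p\in\Sigma$, then $\Phi(v)-e_p\in R_p$ for all $p$. By the Chinese remainder theorem such $v$ fill a coset of a lattice, which is Zariski dense. $\Box$

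\no{2.4 Lemma} {\it Let $a+a^*=1$. Assume that $a\in S$ and $a^2-a$ is nilpotent, or that $a\in R_p$ and $a^2-a$ is topologically nilpotent. Then $\Q[a]$, respectively $\Z_p[a]$, contains a splitting congruent to $a$ modulo $a^2-a$.}

\pr The polynomial $P(t)=3t^2-2t^3$ satisfies $P(1-t)=1-P(t)$. Moreover $t^2-t$ divides $P-t$, and $(t^2-t)^2$ divides $P^2-P$. So the sequence $a,P(a),P(P(a)),\dots$ converges to the required splitting. $\Box$

\no{2.5} Suppose that $S$ is semisimple. Over an algebraically closed field it is a product of algebras with involution of three kinds.

\smallskip
{\it Symplectic}: $\End(W)$ for a symplectic space $W$. A splitting is a pair of complementary Lagrangian subspaces. There is one class.

{\it Orthogonal}: $\End(W)$ for a quadratic space $W$. A splitting is a pair of complementary isotropic subspaces, so it exists only if $\dim W$ is even. There are two classes. Two splittings are in the same class if and only if the intersection of their images in $W$ has even codimension in each image.

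{\it Unitary}: $\End(W)\times\End(W^*)$ with the factors exchanged. A splitting is an arbitrary projector in $W$. Its class is determined by its rank.

\smallskip
In each case the right ideals generated by the members of a class form a projective homogeneous variety under $G$. Call an idempotent {\it balanced} if it has half the maximal rank in every matrix factor. Equivalently, $2\Tr(ez)=\Tr(z)$ for all central $z$.

We shall use the following result.

\no{Theorem} (Harder \cite{Ha}; see also \cite{Bo}) {\it A projective homogeneous variety of a connected linear algebraic group over $\Q$ has a rational point if it has points over $\R$ and over all $\Q_p$.}

\no{2.6 Proposition} {\it Let $S$ be arbitrary and let $Z$ be a class defined over $\Q$.

a) If $Z$ has points over $\R$ and over all $\Q_p$, then it has a rational point.

b) If $p\nmid2\delta$, then $Z$ has a point in $R_p$.}

\pr Let $\bar S$ be the quotient of $S$ by its radical, which is the kernel of the trace form, and let $\bar R$ be the image of $R$. Skew elements of $\bar S$ lift to skew elements of $S$, so $G$ maps onto the corresponding group of $\bar S$. By 2.1 and 2.2, $Z$ consists of all splittings lying over a class $\bar Z$ of $\bar S$, and $\bar Z$ is defined over $\Q$. A splitting in $\bar S$, or in $\bar R_p$ for odd $p$, can be lifted: take any preimage $a$, replace it by $(a+1-a^*)/2$ and apply 2.4. It is therefore enough to treat $\bar Z$.

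Let $Y$ be the projective variety of right ideals generated by the members of $\bar Z$. The splittings generating a given ideal in $Y(k)$ form an affine subspace, which is defined over $k$ and is contained in $\bar Z$. So $\bar Z(k)\to Y(k)$ is onto, and a) follows from Harder's theorem.

Let $p\nmid2\delta$. If $x\in R$ maps into the radical of $\bar R/p\bar R$, then $xy$ is nilpotent on $\La/p\La$ for all $y\in R$. Hence $p\mid\Tr(xy)$, and $x$ maps to zero. Thus $\bar R/p\bar R$ is semisimple, and $\bar R_p$ is a product of matrix rings over unramified extensions of $\Z_p$. As $p$ is odd, the connected unitary group of $\bar R_p$ is a reductive group scheme. So it is quasi-split over $\Q_p$. A Borel subgroup defined over $\Q_p$ has exactly one fixed point on $Y$, and this point is rational. We obtain a point $e_0\in\bar Z(\Q_p)$.

The quotient of $\bar R_p$ by the right ideal $e_0\bar S_{\Q_p}\cap\bar R_p$ is torsion free, hence projective. So this ideal is generated by an idempotent $f\in\bar R_p$, and $e_0f=f$, $fe_0=e_0$. Applying $*$ we see that $1-f^*$ satisfies the same two equations. Hence so does $e=(f+1-f^*)/2$. This $e$ is a splitting in $\bar R_p$ adjacent to $e_0$. $\Box$

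\sect{3. The existence theorem.}

Let $(A,\omega)$ be a weak pair. We return to the notation of 0.3 and apply section 2 to $S=R_\Q$. Thus $Z$ is the class of $\pi$.

\no{3.1 Lemma} {\it A splitting $e\in R_\R$ satisfying (\ref{T}) lies in $Z$. A splitting $e\in R_\R$ adjacent to $\pi$ satisfies (\ref{T}).}

\pr The subspace $J(\ker e)\cap\ker e$ is the largest $J$-stable subspace of $\ker e$. So (\ref{T}) says that the complexification of $\ker e$ is transversal to $\im\pi$. In this case the projector onto $\im\pi$ along $\ker e$ commutes with $H_I$, because both subspaces are $H_I$-stable. It is a splitting in $R_\C$ adjacent to $\pi$ and to $e$, whence $e\in Z$. For the second assertion note that $e+\pi-1$ annihilates $\ker e\cap\im\pi$. $\Box$

\no{3.2 Theorem} {\it A weak pair has a mirror if and only if $Z$ is defined over $\Q$, has a real point, and has a point in $R_p$ for each $p\mid2\delta$.}

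\pr If a mirror exists, then $Z$ has a point in $R$ by 1.4 and 3.1. This implies the three conditions.

Conversely, assume them. By 2.6 the class $Z$ has a point $e_p\in R_p$ for every $p$, and it has a rational point. By 2.3 the set $Z\cap R$ is Zariski dense in $Z$. So it contains a splitting adjacent to $\pi$. By 3.1 and 1.4 this splitting defines a mirror. $\Box$

\sect{4. The criterion for algebraic pairs.}

From now on all pairs are algebraic.

\no{4.1} The adjoint of $r\in R_\R$ with respect to the definite form $Q(IJx,y)$ is $r^\dagger=Jr^*J^{-1}$. Hence $R_\Q$ is semisimple, and $R_\R$ is a product of algebras $M_m(\F)$, $\F=\R,\Qu,\C$, on which $\dagger$ is conjugate transposition. Since $J^\dagger=-J$, the involution $*$ is symplectic for $\F=\R$, orthogonal for $\F=\Qu$ and unitary for $\F=\C$.

The torus $X$ is an abelian variety: for a skew $J'\in R_\Q$ close to $J$, a multiple of $Q(J'x,y)$ is a Riemann form. The three cases above correspond to the simple factors of $X$ of Albert types I or II, III, and IV.

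\no{4.2 Lemma} {\it If $Z$ is defined over $\Q$, then $\pi$ is balanced and $Z$ has a real point.}

\pr The class $Z$ contains $\bar\pi=1-\pi$, so $\pi$ is balanced. Consider a factor $M_m(\F)$. If $\F=\C$, the eigenvalues $\pm i$ of $J$ therefore have equal multiplicities. If $\F=\Qu$, the images of $\pi$ and $1-\pi$ are complementary isotropic subspaces of $\C^{2m}$, so $m$ is even by 2.5. If $\F=\R$, then $m$ is even because $J^2=-1$.

In all three cases the spectral theorem gives an orthonormal basis in which $J$ is the block matrix $\mat0{-1}10$. The block matrices $\mat1000$ then define a real splitting $e$ such that $2e-1$ anticommutes with $J$. We get $(e+\pi-1)^2=1/2$, so $e\in Z$. $\Box$

\no{4.3} Let $S$ be a simple factor of $R_\Q$, with center $K$ and degree $d$. Denote by $P_S(a;t)\in K[t]$ the reduced characteristic polynomial of the $S$-component of $a\in R$.

If $S$ is of type III, then $d$ is even, and on the skew elements of $S\otimes\C$ there is a unique polynomial map $\Pf_S$ to $K\otimes\C$ with
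$$\Pf_S^2=(-1)^{d/2}\operatorname{Nrd}_S,\qquad \Pf_S(2\pi-1)=1 .$$
In each orthogonal factor $\End(W)$ it is a normalized Pfaffian. The value $\Pf_S(2e-1)=\pm1$ distinguishes the two classes of splittings there. If $x$ is skew and commutes with a splitting $e$, then
\begin{equation}\label{Pf}
\Pf_S(x)=\Pf_S(2e-1)\det(x|eW).
\end{equation}

\no{4.4 Theorem} {\it An algebraic pair has a mirror if and only if the following conditions hold.

a) $\Tr(Jz)=0$ for all $z$ in the center of $R$.

b) For each $S$ of type III, $\Pf_S$ maps the skew elements of $S$ into $K$.

c) There is $a\in R$ with $a+a^*=1$ such that, for each $S$ and each prime $\mathfrak p$ of $K$ dividing $2\delta$,
$$P_S(a;t)\equiv(t^2-t)^{d/2}\pmod{\mathfrak p},$$
and in addition $\Pf_S(a-a^*)\equiv1\pmod{2\mathfrak p}$ if $S$ is of type III.}

\pr Condition a) says that $\pi$ is balanced. If it holds, then by 2.5 the class $Z$ consists of the balanced splittings $e$ with $\Pf_S(2e-1)=1$ for all $S$ of type III. So a) and b) imply that $Z$ is defined over $\Q$.

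Conversely, let $Z$ be defined over $\Q$. Then a) holds by 4.2. An automorphism of $\C$ multiplies the polynomial $\Pf_S$ by a square root of $1$ in $K\otimes\C$. This root equals $1$, since $Z$ is stable and $\Pf_S(2e-1)=1$ on $Z$. This gives b). If a mirror exists, then c) holds with $a$ a point of $Z\cap R$.

Now assume a), b), c) and let $p\mid2\delta$. Let $\mathfrak m$ be the maximal ideal of the integers of $\overline\Q_p$. In each matrix factor of $R\otimes\overline\Q_p$, half of the eigenvalues of $a$ lie in $\mathfrak m$ and half in $1+\mathfrak m$. By 2.4 the projector $e$ onto the generalized eigenspaces of the second half is a splitting in $R_p$. It is balanced. Apply (\ref{Pf}) to $x=a-a^*=2a-1$. The determinant in (\ref{Pf}) lies in $1+2\mathfrak m$, so the sign $\Pf_S(2e-1)$ lies in $1+2\mathfrak m$ too. Hence it equals $1$, and $e\in Z$. Now use 4.2 and 3.2. $\Box$

\no{4.4.1 Remark} In this proof, replacing $a$ by a solution of $a+a^*=1$ congruent to it modulo $p$ replaces $e$ by an adjacent splitting. So the congruences at $p$ depend only on $a$ modulo $pR$, and c) is a finite test. Condition a) is automatic if the Hodge group of $A$ is semisimple, because $J$ is then a sum of commutators in $R_\R$.

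\no{4.5} A splitting $e\in R_\Q$ is the same as a pair $L=\La\cap\im e$, $L'=\La\cap\ker e$ of sublattices as in statement 2 of 0.4. Put
$$\ind(e)=[\La:L\oplus L']=[\La+e\La:\La].$$

\no{Theorem} {\it If $R_\Q$ contains a splitting, then the least of the numbers $\ind(e)$ divides all the others. In particular, a mirror exists if and only if the greatest common divisor of these numbers is $1$.}

\pr All rational splittings lie in $Z$, by 1.4 and 3.1. For each $p$ choose a rational splitting $e_p$ for which the $p$-part of the index is minimal. Then $e_p\in R_p$ for almost all $p$. The $p$-part of $\ind(e)$ depends only on $e$ modulo $R_p$. So a splitting given by 2.3 minimizes all the $p$-parts at once. Finally, $\ind(e)=1$ if and only if $e\in R$. $\Box$

\sect{5. Imaginary quadratic classes and powers of a pair.}

\no{5.1 Theorem} {\it Let $A$ be an abelian variety and $K\subset\C$ an imaginary quadratic field. For every $\omega\in C_A\cap(NS_A\otimes K)$ the pair $(A,\omega)$ has a mirror.}

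\pr Let $K=\Q(\sqrt{-d})$. By (\ref{I}) the operator $\sqrt d\,I$ is rational. So $H_I\cong K$, the involution induces conjugation on $K$, and $R_\Q=M_{2n}(K)$. By 1.2 b) the two eigenspaces of the involution $IJ$ are definite for $Q$, of opposite signs, so both have dimension $2n$. Thus $\Tr(IJ)=0=\Tr(J)$, and $\pi$ is balanced. Hence $Z$ is the set of all balanced splittings, and is defined over $\Q$. By 3.2 and 4.2 it remains to find a balanced splitting in each $R_p$.

Put $K_p=K\otimes\Q_p$. Let $M$ be a $\Z_p$-lattice which is a sum of $2m$ hyperbolic planes. Suppose that $M_{\Q_p}$ is a free $K_p$-module, the adjoint of $\lambda\in K_p$ being $\bar\lambda$. We show by induction on $m$ that $M$ is a direct sum of two isotropic sublattices spanning free $K_p$-modules. The case $M=\La\otimes\Z_p$ is what we need.

The order $\{\lambda\in K_p\mid\lambda M\subset M\}$ has the form $\Z_p[\theta]$. The operator $\theta$ is not a scalar on $M/pM$, since otherwise some $(\theta-c)/p$ would lie in this order. Let $v_i,w_i$ be a hyperbolic basis of $M$. One of the isotropic vectors $v_i$, $w_i$, $v_i+v_j$, $v_i+w_j$ $(i\ne j)$ is then not an eigenvector of $\theta$ modulo $p$. Call it $x$.

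By unimodularity there is $y\in M$ with $Q(x,y)=0$ and $Q(\theta x,y)=1$. Since $2Q(\lambda z,z)=(\lambda+\bar\lambda)Q(z,z)$, an isotropic vector spans an isotropic $K_p$-module. Subtracting $\frac12Q(y,y)\theta x$ from $y$, we make $y$ isotropic as well. Now $Q(x,\theta y)=-1$ and $Q(\theta x,\theta y)=0$. So $\Z_p[\theta]x$ and $\Z_p[\theta]y$ are dual isotropic lattices, and their sum splits off from $M$. Its orthogonal complement spans a free $K_p$-module, and is a sum of hyperbolic planes by Witt cancellation. This completes the induction. $\Box$

\no{5.2} The $m$-th power of $(A,\omega)$ is the variety $A^m$ with the sum of the $m$ pullbacks of $\omega$. Its ring is $M_m(R)$, with involution $(r_{ij})\mapsto(r_{ji}^*)$.

\no{Theorem} {\it The following conditions are equivalent.

1) Some positive power of $(A,\omega)$ has a mirror.

2) $\Tr(Jz)=0$ for all central $z\in R$, and $a+a^*=1$ for some $a\in R$.

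3) The fourth power of $(A,\omega)$ has a mirror.}

\pr $1)\Rightarrow2)$ Use 4.4 a), and take for $a$ a diagonal entry of a splitting in $M_m(R)$.

$2)\Rightarrow3)$ Let $f$ run over the balanced splittings of $M_2(R)$ over an algebraically closed field. By 2.5 all the splittings $\diag(f,f)$ lie in one class $Z_4$, because doubling makes every codimension even. This class is Galois stable, and it contains $\diag(\pi,\pi,\pi,\pi)$. It remains to find a point of $Z_4$ in $M_4(R_p)$ for every $p$.

Let $p$ be odd. The sum of four squares is hyperbolic over $\Z_p$, so $M_4(\Z_p)$ contains a splitting $\varepsilon$ for transposition. Let $\varepsilon'$ be a splitting in $M_2(\overline\Q_p)$. As matrices over $R\otimes\overline\Q_p$, both $\varepsilon$ and $\varepsilon'$ are balanced. For an orthogonal factor $\End(W)$, the images of $\varepsilon$ and $\diag(\varepsilon',\varepsilon')$ have the form $W\otimes\ell$ and $W\otimes\ell'$. Since $\dim W$ is even, they are in the same class. Thus $\varepsilon\in Z_4$.

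Let $p=2$. The elements $a$ and $a^*$ commute. Put
$$b=\begin{pmatrix}a&a^*\\-a&a^*\end{pmatrix},\qquad
b_0=\begin{pmatrix}a&a^*\\a&a^*\end{pmatrix}
=\begin{pmatrix}a&a^*\\-1&1\end{pmatrix}^{-1}\begin{pmatrix}1&0\\0&0\end{pmatrix}\begin{pmatrix}a&a^*\\-1&1\end{pmatrix}.$$
Then $b+b^*=1$ and $b\equiv b_0$ modulo $2$, and $b_0$ is a balanced idempotent. By 2.4 there is a splitting $f\in M_2(R_2)$ congruent to $b_0$ modulo $2$. It is conjugate to $b_0$ by the unit $f+b_0-1$, hence balanced. So $\diag(f,f)\in Z_4$.

$3)\Rightarrow1)$ is trivial. $\Box$

\no{5.3 Example} Let $O=\Z+lM_2(\Z)$, $l\ge1$. Give $A=M_2(\R)/O$ the complex structure of left multiplication by a matrix $j$ which is not proportional to a rational one. Then $A$ is isogenous to the square of an elliptic curve without complex multiplication, and $\End(A)\otimes\Q=M_2(\Q)$ acts on the right.

For $\omega$ outside a countable union of proper real analytic subsets of $C_A$, the ring $R$ commutes with $I_{\omega'}$ for all $\omega'\in C_A$. Taking $\omega'=it\varphi$, we see that $R$ commutes with $\mat0{\varphi^{-1}}00$ and $\mat00\varphi0$ for all ample $\varphi$. So its elements have the form $\diag(r,\varphi r\varphi^{-1})$, where $r$ commutes with all $\varphi^{-1}\varphi'$. The latter generate $M_2(\Q)$. Hence $R_\Q$ is the algebra $M_2(\Q)$ of left multiplications. By 4.1 its involution is $r^*=\operatorname{tr}(r)-r$, and it follows that $R=O$.

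For $l=1$ the pair has a mirror. For $l=2$ all traces in $O$ are even, so no power of the pair has a mirror. For $l=3$ the element $\diag(2,-1)\in O$ has trace $1$, so the fourth power has a mirror. On the other hand, there is a $*$-invariant ring homomorphism $O\to\F_3$. It sends a splitting in $M_m(O)$ to a hyperbolic decomposition of the sum of $m$ squares over $\F_3$, which forces $4\mid m$. Thus for $l=3$ the $m$-th power has a mirror if and only if $4\mid m$.

\sect{6. Mirror symmetry and $T$-duality.}

An algebraic pair is well-becoming if $\Ga=\Ga_1\oplus\Ga_2$ with $\Ga_1,\Ga_2$ isotropic for $\omega$. (The remaining condition of \cite[10.3.1]{GLO} follows from the definiteness of $\varphi_2(Jx,x)$.) Below, a {\it skew involution} is an operator $s$ with $s^2=1$ and $s^*=-s$, so that $(1+s)/2$ is a splitting.

\no{6.1 Lemma} {\it A pair is commensurable with a well-becoming one if and only if there are commuting skew involutions $s,t$ of $\La_\Q$ such that $sJ=Js$ and $tI=It$. In this case $\La_\Q$ contains maximal isotropic subspaces $L$ and $L'$, invariant under $J$ and $I$ respectively, with $\dim(L\cap L')=n$.}

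\pr Let $\Ga=\Ga_1\oplus\Ga_2$, let $\tau$ be $1$ on $\Ga_1$ and $-1$ on $\Ga_2$, and put $s=\diag(1,-1)$, $t=\diag(\tau,-\tau^{\rm t})$. By (\ref{I}) we have $tI_\omega t^{-1}=I_{\omega'}$, where $\omega'(x,y)=-\omega(\tau x,\tau y)$. So $t$ commutes with $I$ if and only if $\Ga_1$ and $\Ga_2$ are isotropic for $\omega$. They then have rank $n$, and we take for $L$ and $L'$ the $1$-eigenspaces of $s$ and $t$.

Conversely, given $s$ and $t$, let $\La_{\pm\pm}$ be their joint eigenspaces. The form $Q$ pairs $\La_{++}$ with $\La_{--}$ and $\La_{+-}$ with $\La_{-+}$. Choose lattices $\Ga_1\subset\La_{++}$ and $\Ga_2\subset\La_{+-}$, and the dual lattices in the other two spaces. The lattice $\Ga_1\oplus\Ga_2$ and the operator $J$ define a torus $A'$. By 1.2 b) the operator $I$ defines an algebraic pair on $A'$. It is well-becoming by the first paragraph. $\Box$

\no{6.2 Theorem} {\it a) Every algebraic pair of dimension $n\le3$ which has a mirror is commensurable with a well-becoming pair.

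b) For every $n\ge4$ there is an algebraic pair of dimension $n$ which has a mirror and is not commensurable with a well-becoming pair. For $n=4$ the variety and its mirror can be chosen simple.}

\no{6.3 Proof of a)} We argue by induction on $n$, assuming only that $\La_\Q$ has an $I$-invariant maximal isotropic subspace. The algebra $H_I$ is semisimple, being stable under $\dagger$. So this subspace is the image of an idempotent $f\in R_\Q$, and hence of the splitting $(f+1-f^*)/2$. Choose dual lattices in the image and the kernel of this splitting. By 1.2 b) we get an algebraic pair $(B,\omega_B)$ with the same space $\La_\Q$ and with the roles of $I$ and $J$ exchanged. The condition of 6.1 is symmetric in $A$ and $B$.

Suppose that $A$ is not isogenous to a power of a simple variety. As $n\le3$, the pair is commensurable with a product $(E,\omega_E)\times(A_1,\omega_1)$, where $E$ is an elliptic curve. The first factor is well-becoming. Let $L_E$ be an $I$-invariant maximal isotropic subspace for it. An $I$-invariant maximal isotropic subspace of $\La_\Q$ induces one in $L_E^\perp/L_E=\La_{A_1,\Q}$, so the induction applies.

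We may thus assume that each of $A$ and $B$ is isogenous to a power of a simple variety. A simple abelian variety of dimension at most $3$ has a commutative endomorphism algebra, unless it is a surface with multiplication by an indefinite quaternion algebra over $\Q$ (\cite[5.5.7]{BL}, \cite{Sh}). Up to symmetry there remain the following cases.

\smallskip
1) {\it $A$ is isogenous to $E^n$, where $E$ has complex multiplication by $\Q(\sqrt{-d})$.} Then $\sqrt d\,J$ is rational. Formula (\ref{I}) for $J=I_{\omega_B}$ shows that $\omega_B=\psi_1+i\sqrt d\,\psi_2$ with rational $\psi_1,\psi_2$. The isometry $\mat10{\psi_1}1$ makes $(B,\omega_B)$ commensurable with $(B,i\sqrt d\,\psi_2)$, which is well-becoming.

\smallskip
2) {\it $A$ is isogenous to $E^n$ without complex multiplication, or is simple with a commutative endomorphism algebra.} Then $\Ga_\Q$ is a direct sum of two subspaces isotropic for all of $NS_A$. In the first situation they come from two lines in $H_1(E,\Q)$. In the second, $NS_A\otimes\Q$ consists of the forms $\Tr_{K_0/\Q}(\lambda\psi)$, $\lambda\in K_0$, for a totally real field $K_0$ and a $K_0$-bilinear symplectic form $\psi$. We take a Lagrangian decomposition for $\psi$. In both situations the pair is well-becoming after an isogeny.

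\smallskip
3) {\it $A$ and $B$ are simple surfaces with quaternionic multiplication.} Then $H_J$ and $H_I$ are commuting indefinite quaternion division algebras. The involution $*$ is the canonical one on each of them. Otherwise the skew elements would form a line, and $J$ or $I$ would be proportional to a rational operator, contrary to simplicity.

We have $\End(\La_\Q)=H_J\otimes H_I\otimes C$, where $C$ is a $*$-stable quaternion algebra. The involution on $C$ is orthogonal, since it is orthogonal on $\End(\La_\Q)$ and on $H_J\otimes H_I$. So the symmetric pure quaternions $w\in C$ form a plane, on which $w\mapsto w^2$ is a nondegenerate binary form.

Over $\Q_p$ such a form represents at least two nonzero square classes. By weak approximation we can choose $w$ so that $\mu=w^2$ is a nonsquare at every prime where $H_J$ or $H_I$ ramifies. Then $\Q(\sqrt\mu)$ embeds in both algebras. Choose pure quaternions $x\in H_I$ and $y\in H_J$ with $x^2=y^2=\mu^{-1}$. The operators $s=xw$ and $t=yw$ satisfy 6.1. $\Box$

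\no{6.4 Proof of b)} Let $D_0$ be the quaternion algebra over $\Q$ ramified exactly at $2$ and $3$. Put $F=\Q(\sqrt{73})$ and $D=D_0\otimes F$. The primes $2$ and $3$ split in $F$, so $D$ is a division algebra. The conjugation $\sigma$ of $F$ acts on $D$. Write $\Nm$ for the reduced norm of $D$; it is onto $F$ by the Hasse--Schilling theorem. The number
$$c=241+24\sqrt{73}$$
is totally positive and congruent to $1$ modulo $24$. So it is a square in $F\otimes\Q_2$ and in $F\otimes\Q_3$. Its norm $16033$ is not a square in $\Q$.

\no{6.4.1 The rational space} Let $V=D\oplus D$, with the symmetric form given by
$$\tfrac12Q(z,z)=\Tr_{F/\Q}(\Nm x+c\Nm y),\qquad z=(x,y).$$
Choose $j\in D_\R=M_2(\R)^2$ with both components $\mathrm{SL}_2(\R)$-conjugate to $j_0=\mat0{-1}10$. Such elements form a connected analytic manifold which generates the algebra $D_\R$. So we may assume that $j$ is not in the real span of any proper $\Q$-subalgebra of $D$. Put
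$$J(x,y)=(jx,jy),\qquad I(x,y)=-(xj,\,y\sigma(j)).$$
These are commuting orthogonal complex structures. The algebra $H_J$ is $D$ acting on the left, and $H_I$ is $D$ acting by $(x,y)\mapsto(xd,y\sigma(d))$. In $M_2(\R)$, with the bar denoting the adjugate, one has $-\operatorname{tr}(j_0xj_0\bar x)=\operatorname{tr}(xx^{\rm t})$. Hence $Q(IJz,z)$ is positive definite.

An invariant maximal isotropic subspace is a $D$-line, and neither summand of $V$ is isotropic. So the $J$-invariant and the $I$-invariant ones are, respectively,
$$L_u=\{(x,xu)\},\qquad L'_v=\{(x,v\sigma(x))\},\qquad\text{where }\ \Nm u=\Nm v=-1/c .$$
In particular, the decompositions $L_u\oplus L_{-u}$ and $L'_v\oplus L'_{-v}$ give rational splittings commuting with $J$ and with $I$.

\no{6.4.2 There is no $T$-duality} We claim that $\dim_\Q(L_u\cap L'_v)\le3$. This intersection is the fixed space of the $\sigma$-semilinear map $g(x)=v\sigma(x)u^{-1}$ of $D$. Fixed vectors independent over $\Q$ are independent over $F$. If there were four of them, the $F$-linear map $g^2$ would be the identity. This means that $v\sigma(v)=u\sigma(u)=\lambda$ for some $\lambda\in F$. Then $\sigma(\lambda)=\sigma(u)u=\lambda$, so $\lambda\in\Q$. Taking reduced norms gives $\lambda^2=1/16033$, a contradiction.

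\no{6.4.3 The lattice} For every $p$ we construct a self-dual lattice $\La_p\subset V_{\Q_p}$ preserved by a splitting commuting with $H_J$ and by a splitting commuting with $H_I$.

Let $p\ge5$. Identify the completion of a fixed maximal order of $D_0$ with $M_2(\Z_p)$. Let $O_p$ be the ring of integers of $F\otimes\Q_p$ and $\mathfrak d$ its different. For $a\in F^*$ let $M(a)$ consist of the matrices with first row in $O_p$ and second row in $(a\mathfrak d)^{-1}$. It is self-dual for the quadratic form $\Tr(a\det x)$. Put $\La_p=M(1)\oplus M(c)$. The decomposition into columns is a splitting commuting with $H_J$, and the decomposition into rows is a splitting commuting with $H_I$.

Let $p=2$ or $3$. Multiplying $y$ by a square root of $c$, we may assume that $c=1$. Choose $u_0\in D_0\otimes\Q_p$ of reduced norm $-1$. The element $u=(u_0,u_0^{-1})$ of $D\otimes\Q_p=(D_0\otimes\Q_p)^2$ satisfies $\Nm u=-1$ and $\sigma(u)=u^{-1}$. Hence
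$$s(x,y)=(yu^{-1},xu),\qquad t(x,y)=(u\sigma(y),u\sigma(x))$$
are commuting skew involutions, which commute with $H_J$ and $H_I$ respectively. Let $\La_p$ be a sum of dual lattices in their four joint eigenspaces, as in 6.1.

For almost all $p$ the lattice $\La_p$ is the completion of a fixed lattice in $V$. So the $\La_p$ are the completions of a self-dual lattice $\La\subset V$.

The centralizers of $H_J$ and of $H_I$ have symplectic involutions. Indeed, over $\overline\Q$ each component of $V$ is a tensor product of two symplectic spaces, and the quaternion algebra acts on the first of them. Thus each centralizer has a single class of splittings. This class has a rational point by 6.4.1, and a point preserving $\La_p$ for every $p$. By 2.3 the lattice $\La$ is preserved by a splitting $f$ commuting with $J$ and by a splitting $e$ commuting with $I$.

Put $A=(f\La_\R/f\La,J)$. Then $\La=\La_A$, and by 1.2 b) we have $I=I_\omega$ for an algebraic pair $(A,\omega)$ of dimension $4$. By 1.4 the splitting $e$ defines a mirror $B$. Both $A$ and $B$ are simple, since their rational first homology groups are lines over the division algebras $H_J$ and $H_I$. By 6.4.2 and 6.1 the pair is not commensurable with a well-becoming one.

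\no{6.4.4 Higher dimensions} For $n>4$ multiply $(A,\omega)$ by $(E,\omega_E)^{n-4}$, where $E$ is an elliptic curve and $\operatorname{Im}\omega_E$ is ample. The product has a mirror. Its rational space is $V\oplus V'$, with $\dim V'=4(n-4)$.

Since $A$ and $B$ have no elliptic factors, any $J$-invariant or $I$-invariant rational subspace is the sum of its intersections with $V$ and $V'$. Let $L$ and $L'$ be maximal isotropic and invariant under $J$ and $I$ respectively, and put $W=L\cap L'\cap V'$. The spaces $W_\R$ and $JW_\R$ lie in $(L\cap V')_\R$. They intersect trivially, by the last paragraph of the proof of 1.4. So $\dim W\le n-4$, and by 6.4.2 we get $\dim(L\cap L')\le n-1$. Lemma 6.1 completes the proof of the theorem. $\Box$

\end{document}
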